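\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{backgroundtheorem}{Theorem}
\renewcommand{\thebackgroundtheorem}{\Alph{backgroundtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda_0}

\title[Singular extremal solutions on ellipsoids of revolution]
{Singular Extremal Solutions on Ellipsoids of Revolution\\ via Sectional Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

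\begin{document}

\begin{abstract}
Let $\Omega_\eps\subset\R^{m+1}$ be the ellipsoid with $m$ semiaxes equal to
$1$ and one equal to $\eps$. Yu and Zhou showed that, for $m$ large and $\eps$
small, some member of an explicit family of quadratic nonlinearities has an
unbounded extremal solution in $H^1_0(\Omega_\eps)$. We give a short elementary
proof of their theorem, valid for all $m\ge10^6$ and all $\eps>0$. We average
the equation over an interval in the last variable, fit the length of the
interval to the test function in the stability inequality, and apply Hardy's
inequality.
\end{abstract}
\maketitle

\section{Introduction and main result}

Given a smooth bounded domain $\Omega\subset\R^N$ and $\lambda>0$, we study
\begin{equation}\label{eq:problem}
 -\Delta u=\lambda f(u)\ \text{ in }\Omega,\qquad
 u>0\ \text{ in }\Omega,\qquad
 u=0\ \text{ on }\partial\Omega.
\end{equation}
The nonlinearity $f$ is smooth, positive, increasing and convex on
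$[0,\infty)$, and $f(t)/t\to\infty$ as $t\to\infty$. A solution is called
\emph{classical} if it belongs to $C^2(\overline\Omega)$. We shall use the
following standard facts.

\begin{backgroundtheorem}[see \cite{CR,BCMR,BV} and {\cite[Chapter~3]{Dupaigne}}]
\label{thm:branch}
Let $\lambda^*=\lambda^*(\Omega,f)$ be the supremum of those $\lambda$ for which
\eqref{eq:problem} has a classical solution. Then $0<\lambda^*<\infty$, and:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.2em]
\item if a nonnegative $\overline u\in C^2(\overline\Omega)$ satisfies
$-\Delta\overline u\ge\lambda f(\overline u)$ in $\Omega$, then
$\lambda\le\lambda^*$;
\item for $0<\lambda<\lambda^*$ there is a smallest classical solution
$u_\lambda$, which increases with $\lambda$ and satisfies
\begin{equation}\label{eq:stable}
 \lambda\int_\Omega f'(u_\lambda)\zeta^2\le\int_\Omega|\nabla\zeta|^2
 \qquad(\zeta\in H^1_0(\Omega));
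\end{equation}
\item the limit $u^*=u^*(\Omega,f)$ of $u_\lambda$ as $\lambda\uparrow\lambda^*$
is a weak solution: $u^*$ and $f(u^*)\operatorname{dist}(\cdot,\partial\Omega)$
are integrable, and
$-\int_\Omega u^*\Delta\zeta=\lambda^*\int_\Omega f(u^*)\zeta$ for all
$\zeta\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$.
\end{enumerate}
\end{backgroundtheorem}

\begin{definition}[Singular extremal energy solution]\label{def:singular}
One calls $\lambda^*$ the \emph{extremal parameter} and $u^*$ the
\emph{extremal solution}. As in \cite{YZ}, the weak solution $u^*$ is a
\emph{singular extremal energy solution} if it lies in
$H^1_0(\Omega)\setminus L^\infty(\Omega)$ and is \emph{semistable}, that is,
\[
 \lambda^*\int_\Omega f'(u^*)\zeta^2\le\int_\Omega|\nabla\zeta|^2
 \qquad(\zeta\in C^1_c(\Omega)).
\]
\end{definition}

Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved that $u^*$ is always
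bounded when $N\le9$. For $N\ge10$ and $f(t)=e^t$ it is unbounded on the ball
\cite{JL,BV}, and for $N\ge11$ this persists under small deformations of the
ball \cite{DD}. Br\'ezis \cite[Open Problem~6.1]{Brezis} asked two questions
about smooth bounded convex domains in dimension $N\ge10$. Must the extremal
solution for $e^t$ be unbounded? On a domain where it is bounded, does some
other $f$ have an unbounded extremal solution?

The first question is answered in the negative by the ellipsoids
\[
 \Omega_\eps=\{(y,x_N)\in\R^m\times\R:\ |y|^2+\eps^{-2}x_N^2<1\},
 \qquad N=m+1.
\]

\begin{backgroundtheorem}[Dancer \cite{Dancer}; see also \cite{Davila}]
\label{thm:dancer}
For each $N\ge2$, the function $u^*(\Omega_\eps,\exp)$ is bounded once $\eps$
is small enough.
\end{backgroundtheorem}

For the second question, Yu and Zhou \cite{YZ} introduced the nonlinearities
\[
 f_\delta(t)=\frac{1+t+\delta(1+t)^2}{1+\delta},\qquad\delta>0.
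\]
They proved that for $m\ge m_1$ and $\eps\le\eps_0(m)$ there is a positive
$\delta_\eps\le C_m\eps^2$ for which the conclusions of the next theorem hold.
Their threshold $m_1$ comes from compactness and is not explicit. We obtain
their theorem with $m_1=10^6$, with $C_m=m^2$, and with no restriction on $\eps$.

\begin{theorem}\label{thm:main}
Let $m\ge10^6$ and $\eps>0$, and put $\La=\pi^2/4$. There is
$\delta_\eps\in(0,m^2\eps^2]$ such that
\[
 u^*(\Omega_\eps,f_{\delta_\eps})\in
 \bigl(H^1_0(\Omega_\eps)\cap L^3(\Omega_\eps)\bigr)\setminus L^\infty(\Omega_\eps),
 \qquad
 \lambda^*(\Omega_\eps,f_{\delta_\eps})=\frac{\La(1+\delta_\eps)}{\eps^2}.
\]
This extremal solution is semistable, and hence a singular extremal energy
solution. In particular, along any sequence $\eps_j\downarrow0$ one obtains
singular extremal energy solutions on $\Omega_{\eps_j}$ with
$\delta_{\eps_j}\to0$.
\end{theorem}

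\begin{corollary}[Yu--Zhou's answer to Br\'ezis' problem]\label{cor:brezis}
If $N>10^6$ and $\eps$ is small enough, then $u^*(\Omega_\eps,\exp)$ is bounded
and $u^*(\Omega_\eps,f_{\delta_\eps})$ is unbounded.
\end{corollary}

Peng, Tao and Zou \cite{PTZ} have since answered the second question on every
smooth bounded convex domain in dimension $N\ge10$. They construct the
nonlinearity together with a logarithmically singular solution by a matching
argument, and their result does not apply to the prescribed family $f_\delta$.

The proof in \cite{YZ} rests on a pointwise bound of order $o(m^2)|y|^{-2}$ for
the nonlinear part of the linearized potential. To reach it, a global branch of
solutions on an infinite slab is built by Lyapunov--Schmidt reduction and
weighted Fredholm theory, and two blow-up analyses are carried out as
$m\to\infty$. Our observation is that no pointwise bound is needed. The sections
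of $\Omega_\eps$ in the direction $x_N$ are one-dimensional, and in one
dimension the quadratic form of a potential is controlled by its averages over
intervals. These averages satisfy an ordinary differential inequality.

We use no result of \cite{YZ}, but we keep several of its ideas: the unknown $q$
and the threshold value of the parameter introduced below, the projection of
the equation on a transverse cosine, and the pairing of Hardy's inequality with
the Poincar\'e inequality on sections. Averaging against a first eigenfunction
goes back to Kaplan \cite{Kaplan}, and the integration in
Lemma~\ref{lem:average} is the usual one for radial Lane--Emden inequalities.
The degeneracy of a bounded extremal solution is due to Crandall and Rabinowitz
\cite{CR}. Hardy-type inequalities are used to detect singular extremal
solutions in \cite{BV,CEGM}. What we add is the averaging over intervals of
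variable length, the choice of that length in Proposition~\ref{prop:gap}, and
the selection of $\delta_\eps$ by continuity.

We rescale so that the longest section has first Dirichlet eigenvalue $1$. Put
\[
 (X,z)=\frac{\pi}{2\eps}(y,x_N),\qquad r=|X|,\qquad
 D_\eps=\{(X,z):\ \eps^2r^2+z^2<\La\}.
\]
In these variables, \eqref{eq:problem} with $\Omega=\Omega_\eps$ and
$f=f_\delta$ reads
\begin{equation}\label{eq:scaled}
 -\Delta u=\mu g_\delta(u)\ \text{ in }D_\eps,\qquad
 u>0\ \text{ in }D_\eps,\qquad
 u=0\ \text{ on }\partial D_\eps,
\end{equation}
where
\begin{equation}\label{eq:mu}
 g_\delta(t)=1+t+\delta(1+t)^2,\qquad
 \mu=\frac{\eps^2\lambda}{\La(1+\delta)}.
\end{equation}
Write $\mu^*(\delta)=\lambda^*(D_\eps,g_\delta)$. The value of $\lambda^*$ in
Theorem~\ref{thm:main} corresponds to the \emph{threshold} $\mu^*(\delta)=1$.

\subsection{Outline of the proof}
There are three stages.

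\smallskip
\noindent\textbf{1. A spectral gap at the threshold.}
In Section~\ref{sec:gap} we show that, for large $m$, the linearization at any
classical solution of \eqref{eq:scaled} with $\mu=1$ has a positive first
eigenvalue.

\smallskip
\noindent\textbf{2. Choice of the nonlinearity.}
In Section~\ref{sec:delta} the intermediate value theorem gives
$\delta_\eps\le m^2\eps^2$ with $\mu^*(\delta_\eps)=1$.

\smallskip
\noindent\textbf{3. Singularity.}
If the extremal solution for $\delta_\eps$ were bounded, the gap would let us
continue it beyond $\mu=1$. This contradiction and the usual energy estimate
finish the proof in Section~\ref{sec:singular}.

\smallskip
Besides Theorem~\ref{thm:branch} and linear elliptic theory \cite{GT}, the proof
of Theorem~\ref{thm:main} uses Hardy's inequality
\begin{equation}\label{eq:hardy}
 H\int_{\R^m}\frac{v^2}{|X|^2}\,dX\le\int_{\R^m}|\nabla v|^2\,dX
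 \qquad(v\in C_c^1(\R^m),\ m\ge3),\qquad H:=\frac{(m-2)^2}{4},
\end{equation}
and the symmetry theorem given by the method of moving planes.

\begin{backgroundtheorem}[Gidas--Ni--Nirenberg \cite{GNN}; Berestycki--Nirenberg \cite{BN}]
\label{thm:gnn}
Let $\Omega$ be convex and symmetric about a hyperplane $\{x\cdot e=0\}$. Then
every classical solution of \eqref{eq:problem} is symmetric about this
hyperplane and satisfies $\partial_eu<0$ in $\Omega\cap\{x\cdot e>0\}$.
\end{backgroundtheorem}

\section{Sectional averages and a spectral gap}\label{sec:gap}

In this section $\eps,\delta>0$ are arbitrary, and $u$ is any classical solution
of \eqref{eq:scaled} with $\mu=1$. The function $q=\delta(1+u)$ satisfies
\begin{equation}\label{eq:q}
 -\Delta q=q+q^2,\qquad q\ge\delta,\qquad g_\delta'(u)=1+2q
 \qquad\text{in }D_\eps.
\end{equation}
By Theorem~\ref{thm:gnn}, $q=q(r,z)$ is radial in $X$, even in $z$, and
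nonincreasing in both $r$ and $|z|$.

For $0\le r<\pi/(2\eps)$, the section of $D_\eps$ over a point with $|X|=r$ is
the interval $I_r=\{z:z^2<\La-\eps^2r^2\}$. The first Dirichlet eigenvalue of
$-\partial_{zz}$ on $I_r$ is $1+\omega(r)$, where
\begin{equation}\label{eq:omega}
 \omega(r)=\frac{\eps^2r^2}{\La-\eps^2r^2},
 \qquad\text{so that}\qquad
 \omega(\theta r)\le\theta^2\omega(r)\quad(0<\theta<1).
\end{equation}

\subsection{The averaged bound}

The point of the first estimate is that $m$ enters it linearly, whereas the
Hardy constant is quadratic in $m$.

\begin{lemma}[Sectional averages]\label{lem:average}
Let $0<R<\pi/(2\eps)$ and $k\ge\omega(R)$, and put
$\ell=\pi/(2\sqrt{1+k})$. Then $(-\ell,\ell)\subset I_R$ and
\begin{equation}\label{eq:average}
 \frac1{2\ell}\int_{-\ell}^{\ell}q(R,z)\,dz\le k+\frac{2m}{R^2}.
\end{equation}
\end{lemma}

\begin{proof}
The interval $(-\ell,\ell)$ has first eigenvalue $1+k\ge1+\omega(R)$, so it lies
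in $I_R$, and hence in $I_r$ for all $r\le R$. Set
\[
 \psi(z)=\frac{\pi}{4\ell}\cos\frac{\pi z}{2\ell},\qquad
 p(r)=\int_{-\ell}^{\ell}q(r,z)\psi(z)\,dz\qquad(0\le r\le R).
\]
Then $\psi$ is a probability density on $(-\ell,\ell)$ with
$-\psi''=(1+k)\psi$, and $p$ is nonincreasing. Integrating by parts twice,
\begin{equation}\label{eq:parts}
 \int_{-\ell}^{\ell}q_{zz}\psi\,dz=(1+k)\bigl(q(r,\ell)-p(r)\bigr)\ge-(1+k)p(r).
\end{equation}
Multiply the equation in \eqref{eq:q} by $\psi$ and integrate in $z$. By
\eqref{eq:parts} and Jensen's inequality $\int q^2\psi\ge p^2$,
\begin{equation}\label{eq:ode}
 -r^{1-m}(r^{m-1}p')'\ge p(p-k)\qquad(0<r<R).
\end{equation}

We claim that
\begin{equation}\label{eq:p-bound}
 p(R)\le k+\frac{2m}{R^2}.
\end{equation}
We may assume $p(R)>k$. Then $P=p-k$ is positive and nonincreasing on $[0,R]$,
and \eqref{eq:ode} gives
\[
 -r^{m-1}P'(r)\ge\int_0^rt^{m-1}P(t)^2\,dt\ge\frac{r^m}{m}P(r)^2.
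\]
Thus $(1/P)'\ge r/m$. Integration over $(0,R)$ yields $1/P(R)\ge R^2/(2m)$,
which is \eqref{eq:p-bound}.

Finally, $q(R,\cdot)$ and $\psi$ are both nonincreasing functions of $|z|$. By
Chebyshev's integral inequality, the left-hand side of \eqref{eq:average} is at
most $p(R)$.
\end{proof}

\subsection{From averages to the quadratic form}

\begin{proposition}[Spectral gap at the threshold]\label{prop:gap}
If $m\ge10^6$, then
\begin{equation}\label{eq:gap}
 \int_{D_\eps}\bigl(|\nabla\zeta|^2-g_\delta'(u)\zeta^2\bigr)
 \ge\frac{(m-2)\eps}{3\pi}\int_{D_\eps}\zeta^2
 \qquad(\zeta\in H^1_0(D_\eps)).
\end{equation}
\end{proposition}

\begin{proof}
Put $\theta=1/16$. Since $(m-2)^2\ge m(m-4)\ge2^{19}m$, we have
\begin{equation}\label{eq:dimension}
 2m\le\theta^4H.
\end{equation}
This is the only use of the size of $m$.

\medskip\noindent
\emph{Step 1: one section.}
Fix $0<r<\pi/(2\eps)$ and $\eta\in C_c^1(I_r)$ with $\int\eta^2=1$, extended by
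zero to $\R$. Define
\[
 T=\int(\eta')^2\,dz-1+\frac H{r^2}.
\]
The Poincar\'e inequality on $I_r$ and the arithmetic--geometric mean inequality
give
\begin{equation}\label{eq:T}
 T\ge\omega(r)+\frac H{r^2}\ge\frac{\eps^2r^2}{\La}+\frac H{r^2}
 \ge\frac{2(m-2)\eps}{\pi}.
\end{equation}
We apply Lemma~\ref{lem:average} with
\[
 R=\theta r,\qquad k=\theta^2T,\qquad \ell=\frac{\pi}{2\sqrt{1+k}}.
\]
This is allowed because $k\ge\theta^2\omega(r)\ge\omega(R)$ by \eqref{eq:T} and
\eqref{eq:omega}. Moreover $2m/R^2\le\theta^2H/r^2\le k$ by
\eqref{eq:dimension} and \eqref{eq:T}. So the mean of $q(R,\cdot)$ over
$(-\ell,\ell)$ is at most $2k$. As $q$ is nonincreasing in $|z|$, it follows that
\begin{equation}\label{eq:two-bounds}
 \int_{-\ell}^{\ell}q(R,z)\,dz\le4k\ell,\qquad
 q(R,z)\le2k\quad(z\in I_R,\ |z|\ge\ell).
\end{equation}
On the other hand,
\begin{equation}\label{eq:sup}
 \sup\eta^2\le\int|\eta\eta'|\,dz\le\|\eta'\|_{L^2}\le\sqrt{1+T}
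 \le\frac{\sqrt{1+k}}{\theta}=\frac{\pi}{2\theta\ell}.
\end{equation}
Now use $q(r,z)\le q(R,z)$ on $I_r$, and split the integral at $|z|=\ell$. By
\eqref{eq:two-bounds} and \eqref{eq:sup},
\[
 \int_{I_r}2q(r,z)\eta^2\,dz
 \le2\Bigl(4k\ell\cdot\frac{\pi}{2\theta\ell}+2k\Bigr)
 =4\theta(\pi+\theta)\,T\le\frac56\,T.
\]
Subtracting this from $T$ and using \eqref{eq:T}, we obtain
\begin{equation}\label{eq:section}
 \int_{I_r}\Bigl((\eta')^2+\frac H{r^2}\eta^2-(1+2q(r,z))\eta^2\Bigr)dz
 \ge\frac{(m-2)\eps}{3\pi}\int_{I_r}\eta^2\,dz.
\end{equation}
By homogeneity, \eqref{eq:section} holds for every $\eta\in C_c^1(I_r)$.

\medskip\noindent
\emph{Step 2: integration over the sections.}
Let $\zeta\in C_c^1(D_\eps)$. Apply \eqref{eq:section} to $\eta=\zeta(X,\cdot)$
for $0<|X|<\pi/(2\eps)$ and integrate in $X$. Hardy's inequality
\eqref{eq:hardy}, used for each fixed $z$, gives
$\int_{D_\eps}Hr^{-2}\zeta^2\le\int_{D_\eps}|\nabla_X\zeta|^2$. Since
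$1+2q=g_\delta'(u)$, this proves \eqref{eq:gap} for such $\zeta$. The general
case follows by density, because $q$ is bounded.
\end{proof}

\section{The threshold parameter}\label{sec:delta}

\begin{proposition}[Choice of $\delta_\eps$]\label{prop:delta}
For every $\eps>0$ there is $\delta_\eps\in(0,m^2\eps^2]$ with
$\mu^*(\delta_\eps)=1$.
\end{proposition}

\begin{proof}
By the intermediate value theorem, it suffices to prove the following three
assertions.

\medskip\noindent
\emph{Step 1: $\mu^*$ is continuous.}
If $0<\delta\le\delta'$, then
$g_\delta\le g_{\delta'}\le(\delta'/\delta)g_\delta$ on $[0,\infty)$. Hence a
solution of \eqref{eq:scaled} for $(\mu,\delta')$ is a supersolution for
$(\mu,\delta)$, and a solution for $(\mu,\delta)$ is a supersolution for
$(\mu\delta/\delta',\delta')$. By Theorem~\ref{thm:branch}(a),
\[
 \frac{\delta}{\delta'}\,\mu^*(\delta)\le\mu^*(\delta')\le\mu^*(\delta).
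\]

\medskip\noindent
\emph{Step 2: $\mu^*(\delta)\ge1$ for small $\delta$.}
Choose $\kappa\in(0,1)$ with $\kappa^2(1+\eps^2)>1$, and put
\[
 w=M\cos(\kappa\eps X_1)\cos(\kappa z),\qquad M=\frac1{\cos^2(\kappa\pi/2)}.
\]
On $\overline{D_\eps}$ we have $\eps|X_1|\le\pi/2$ and $|z|\le\pi/2$, so
$1\le w\le M$. Whenever $1+\delta M\le\kappa^2(1+\eps^2)$,
\[
 -\Delta(w-1)=\kappa^2(1+\eps^2)w\ge w+\delta w^2=g_\delta(w-1),
\]
and Theorem~\ref{thm:branch}(a) gives $\mu^*(\delta)\ge1$.

\medskip\noindent
\emph{Step 3: $\mu^*(m^2\eps^2)\le1$.}
Define $a,b>0$ by $b^2=\La/(1+m\eps)$ and $a^2=b^2/\eps$. Then
$\eps^2ma^2+b^2=\La$, so $D_\eps$ contains the box $(-a,a)^m\times(-b,b)$. The
first Dirichlet eigenvalue $\lambda_1$ of $-\Delta$ on $D_\eps$ therefore
satisfies
\[
 \lambda_1\le\frac{m\La}{a^2}+\frac{\La}{b^2}=(1+m\eps)^2.
\]
For $t\ge0$ we have
$g_\delta(t)\ge(1+\delta t^2)+(1+\delta)t\ge(1+\sqrt\delta)^2t$. Testing
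\eqref{eq:scaled} with the positive first eigenfunction shows that
$\mu(1+\sqrt\delta)^2\le\lambda_1$ whenever a classical solution exists. For
$\delta=m^2\eps^2$ this forces $\mu\le1$.
\end{proof}

\section{The singular extremal solution}\label{sec:singular}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\delta_\eps$ from Proposition~\ref{prop:delta}. Let $u_\mu$,
$0<\mu<1$, be the minimal solutions of \eqref{eq:scaled}, and let $u^*$ be their
increasing limit as $\mu\uparrow1$.

\medskip\noindent
\emph{Step 1: $u^*$ is unbounded.}
Suppose not, and fix $\alpha\in(0,1)$. The $u_\mu$ are then uniformly bounded,
so the $W^{2,p}$ and Schauder estimates bound them in
$C^{2,\alpha}(\overline{D_\eps})$. Hence
$u^*\in C^{2,\alpha}(\overline{D_\eps})$ is a classical solution of
\eqref{eq:scaled} with $\mu=1$. By Proposition~\ref{prop:gap} and the Fredholm
alternative, $-\Delta-g_\delta'(u^*)$ is an isomorphism from
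$\{v\in C^{2,\alpha}(\overline{D_\eps}):v|_{\partial D_\eps}=0\}$ onto
$C^{0,\alpha}(\overline{D_\eps})$.

Apply the implicit function theorem to $(v,\mu)\mapsto-\Delta v-\mu g_\delta(v)$
at $(u^*,1)$, regarding $g_\delta$ as a polynomial on $\R$. For some $\mu>1$ it
gives a zero $v$ with zero boundary values and $\|v-u^*\|_{L^\infty}<1$. Then
$v>-1$, so $-\Delta v=\mu g_\delta(v)>0$, and $v>0$ in $D_\eps$ by the maximum
principle. This contradicts $\mu^*(\delta)=1$.

\medskip\noindent
\emph{Step 2: energy bounds and semistability.}
Taking $\zeta=u_\mu$ in \eqref{eq:stable} and using the equation,
\[
 \mu\int_{D_\eps}g_\delta'(u_\mu)u_\mu^2\le\int_{D_\eps}|\nabla u_\mu|^2
 =\mu\int_{D_\eps}g_\delta(u_\mu)u_\mu.
\]
Since $t^2g_\delta'(t)-tg_\delta(t)=\delta t^3-(1+\delta)t$, we get
$\delta\int u_\mu^3\le(1+\delta)\int u_\mu$. By H\"older's inequality the
$u_\mu$ are bounded in $L^3(D_\eps)$, and the equality above then bounds them in
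$H^1_0(D_\eps)$. Thus $u^*\in H^1_0(D_\eps)\cap L^3(D_\eps)$. Monotone
convergence in \eqref{eq:stable} shows that $u^*$ is semistable, and it is a
weak solution by Theorem~\ref{thm:branch}(c).

\medskip\noindent
\emph{Step 3: return to $\Omega_\eps$.}
The dilation from $D_\eps$ to $\Omega_\eps$ preserves the minimal branch, the
function spaces in question, and semistability. By \eqref{eq:mu}, the identity
$\mu^*(\delta_\eps)=1$ becomes
$\lambda^*(\Omega_\eps,f_{\delta_\eps})=\La(1+\delta_\eps)/\eps^2$. The last
assertion of the theorem follows from $\delta_\eps\le m^2\eps^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brezis}]
Combine Theorems~\ref{thm:dancer} and~\ref{thm:main}.
\end{proof}

\begin{remark}[The constants]
We have not tried to optimize the bound $m\ge10^6$. The argument of \cite{YZ}
gives $C_m=o(m^2)$, although this is not part of the theorem stated there. The
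proof of Lemma~\ref{lem:average} gives $C_m=25m$ whenever $s:=\eps\sqrt m\le1$.

To see this, suppose that \eqref{eq:scaled} has a classical solution with
$\mu=1$, and take $R^2=m/s$ and $k=s\ge\omega(R)$. Keeping the term
$q(r,\ell)\ge\delta$ in \eqref{eq:parts} improves the right-hand side of
\eqref{eq:ode} to $p(p-s)+\delta\ge\delta-s^2/4$. Hence
$-p'(r)\ge(\delta-s^2/4)r/m$. Integrating over $(R/2,R)$ and using
\eqref{eq:p-bound} at the radius $R/2$, we find
\[
 \frac{3}{8s}\Bigl(\delta-\frac{s^2}4\Bigr)\le p(R/2)\le9s.
\]
So $\delta<25m\eps^2$. Therefore $\mu^*(25m\eps^2)\le1$, which can replace
Step~3 in the proof of Proposition~\ref{prop:delta}.
\end{remark}

\end{document}
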